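# Polynomial images of product measures are smooth off a hypersurface of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be an $\mathbb R^k$-valued polynomial of degree $d$ in any number of independent Gaussian or uniform variables. We prove that, for each $r$, the law of $F$ has a $C^r$ density outside an algebraic hypersurface, with scale-invariant derivative bounds. The degree of the hypersurface and the bounds do not depend on the number of variables, and no nondegeneracy is assumed. For $k=1$ we deduce that total variation distance is bounded by any power less than one of Kolmogorov distance. We also settle a conjecture of Glazer and Mikulincer on small-ball probabilities and Fourier decay. It is false, even for Gaussian measures, but it holds for all log-concave product measures with an arbitrarily small loss in the exponent.

## 1. Introduction

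Let $\mathcal P_d$ be the space of real polynomials of degree at most $d$ on $\mathbb R^n$. For a random vector $X$ and $f\in\mathcal P_d$, let $\mu$ be the law of $f(X)$ and $\mu^t$ its translate by $t$. Put
$$\mathcal L(t)=\sup_a P(|f(X)-a|\le t).$$
We write $d_K$ for the Kolmogorov distance.

### Previous results

For log-concave $X$, Kosov [9] proved
$$\|\mu^t-\mu\|_{TV}\le C_d(\operatorname{Var}f)^{-1/(2d)}|t|^{1/d}.\tag{1.1}$$
This strengthens the Carbery–Wright inequality [5] and the Gaussian results of Bogachev, Kosov and Zelenov [4]. Kosov then treated Skorohod differentiable measures [10], and obtained the optimal order of $C_d$ together with versions for product measures [11]. For $\mathbb R^k$-valued maps, Kosov and Zhukova [12] obtained dimension-free Nikolskii–Besov regularity of order $1/(k(d-1)+1)$.

The order $1/d$ is optimal, because of $f=x_1^d$. However, the density in this example has a single singular point, and (1.1) does not say whether the same is true in general. A polynomial can have $(d-1)^n$ critical values, so the usual finite-dimensional arguments give no uniform information. To my knowledge, dimension-free bounds on derivatives of the density were known only under nondegeneracy assumptions, such as Malliavin's condition or the near-normality condition of Herry, Malicet and Poly [13].

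Two related questions have the same limitation.

- For normalized polynomials, total variation distance is bounded by the Kantorovich–Rubinstein distance to the power $1/(d+1)$. This is due to Kosov [9], improving Nourdin and Poly [15]. It gives essentially the same exponent for $d_K$.
- Glazer and Mikulincer [6, Conjecture 1.7] conjectured the following for log-concave $X$ and $\alpha\in(1/d,1)$. If $\mathcal L(t)\le Ct^\alpha$ for all $t>0$, then $|Ee^{i\lambda f(X)}|\le C'|\lambda|^{-\alpha}$, with $C'=C'(C,d)$. On a cube of fixed dimension, such a bound follows from the stationary set method [2], with a constant depending on $n$.

### New results

Call a family $\mathcal M$ of probability densities on $\mathbb R$ **admissible** if
$$\sup_{\rho\in\mathcal M}\|\rho'\|_{TV}<\infty,\qquad \sup_{\rho\in\mathcal M}\int|x|^p\rho\,dx<\infty\quad\text{for every }p.$$
These are Skorohod differentiable laws with uniformly bounded moments.

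Call $\mathcal M$ **smooth** if every member has the form $g1_I$, where $I$ is an interval and $g$ ranges over a bounded subset of the Schwartz space. Smooth families are admissible. The standard Gaussian, uniform and exponential laws form a smooth family.

In Theorems 1 and 2, $X=(X_1,\dots,X_n)$ has independent coordinates with densities in $\mathcal M$, and $n$ is arbitrary. A *hypersurface of degree at most $C$* is a nonempty zero set of a nonzero polynomial of degree at most $C$. In $\mathbb R$ it is a set of at most $C$ points.

**Theorem 1.** *Let $\mathcal M$ be smooth, $d,k,r\in\mathbb N$ and $\eta\in(0,1)$. There is $C=C(\mathcal M,d,k,r,\eta)$ with the following property. For every $F\in\mathcal P_d^k$ there is a hypersurface $S\subset\mathbb R^k$ of degree at most $C$, outside which the law of $F(X)$ has a $C^r$ density $\rho$. With $\Delta=\operatorname{dist}(s,S)$,*
$$|D^j\rho(s)|\le C\,\Delta^{-k-j}\,P\big(|F(X)-s|\le\Delta/2\big)^{1-\eta},\qquad 0\le j\le r.$$

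The example $x_1^d$ shows that this bound is sharp apart from $\eta$.

**Theorem 2.** *Let $\mu,\mu'$ be the laws of two polynomials in $X$ of degree at most $d$, and let $\eta>0$. With $C=C(\mathcal M,d,\eta)$:*

*(a) If $\mathcal M$ is smooth, then $\|\mu-\mu'\|_{TV}\le C\,d_K(\mu,\mu')^{1-\eta}$.*

*(b) If $\mathcal M$ is admissible, then $\|\mu-\mu'\|_{TV}\le C\,d_K(\mu,\mu')^{1/2-\eta}$. The number $1/2$ cannot be increased.*

Theorems 1 and 2(a) also hold for $L^2$-limits of polynomials of degree at most $d$ in infinitely many variables. In particular, **they hold for all finite sums of Wiener chaoses**.

**Theorem 3.** *Let $X$ have independent log-concave coordinates, let $f\in\mathcal P_d$ and let $\eta\in(0,1)$. For all $t,\lambda>0$,*
$$\|\mu^t-\mu\|_{TV}\le C_{d,\eta}\,\mathcal L(t)^{1-\eta},\qquad |Ee^{i\lambda f(X)}|\le C_{d,\eta}\,\mathcal L(1/\lambda)^{1-\eta}.$$

**Theorem 4.** *Fix $\alpha\in(1/2,1)$.*

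*(a) Among polynomials of degree $8$ in Gaussian variables with $\mathcal L(t)\le t^\alpha$ for all $t$, the quantity $\sup_{\lambda>0}\lambda^\alpha|Ee^{i\lambda f(X)}|$ is unbounded.*

*(b) There are uniform distributions on planar convex bodies, quartic polynomials with $\mathcal L(t)\le t^\alpha$ for all $t$, and corresponding frequencies $\lambda\to\infty$, such that $|Ee^{i\lambda f(X)}|\ge c\lambda^{-4\alpha/(3+2\alpha)}$.*

Part (a) disproves the conjecture of [6]. Since $d_K(\mu,\mu^t)\le\mathcal L(t)$, it also rules out $\eta=0$ in Theorems 2(a) and 3. Part (b) shows that independence cannot be dropped from Theorem 3.

### Method

We approximate $F$ by $h(X_J,Q)$. Here $X_J$ is a bounded set of coordinates, and $Q$ is a bounded list of polynomials with a quantitatively smooth conditional density. This follows the regularity lemmas of Green and Tao [7] and especially Kane [14], whose decomposition gives anticoncentration for Gaussian polynomials at one prescribed scale.

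We need smoothness, non-Gaussian variables and, most importantly, *a bounded family of decompositions that serves all scales*. The last point rests on Lemma 4.1. We then treat the bounded-dimensional maps $h$ by Yomdin–Gromov parametrization [8, 3].

Apart from standard facts, the only results used without proof are (1.1) and one proposition of Kane, stated in Section 3. We do not estimate the constants, which come from a nested recursion and are very large.

## 2. Preliminaries

In Sections 2–4, $\mathcal M$ is admissible. Constants may depend on $\mathcal M,d,k$ and the stated parameters, but never on $n$ or on the polynomials.

Tensors carry the Euclidean norm. We write $\|q\|_p=\|q(X)\|_{L^p}$ and $\mathcal H_j=\mathcal P_j\ominus\mathcal P_{j-1}$, with orthogonality in $L^2$. For $x\in\mathbb R^J$, the vector $X^x$ is $X$ with $X_J$ replaced by $x$.

For $\chi\in\{0,1\}^n$, $\chi y$ denotes the coordinatewise product. An index $i$ is *deleted* if $\chi_i=0$. The tensor $T_\chi$ is obtained from $T$ by setting to zero all entries that involve a deleted index.

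**Lemma 2.1.** *For scalar or tensor-valued $q$ of degree at most $d$,*
$$\operatorname{Var}q\asymp\|Dq\|_2^2,\tag{2.1}$$
$$\|q\|_p\le C_p\|q\|_2,\qquad \|q(X^x)\|_{L^p}\le C_{p,|J|}(1+|x|)^d\|q\|_2,\tag{2.2}$$
$$\|q\|_2\asymp|D^jq|\quad\text{if }q\in\mathcal H_j.\tag{2.3}$$

*Proof.* It suffices to treat scalar $q$. In one variable, each $L^p$ norm with $p\ge2$ is equivalent to the coefficient norm, uniformly over $\mathcal M$. Indeed, $\mathcal M$ is tight, moments converge along weakly convergent sequences, and all limits have bounded densities.

Expansion in products of orthonormal polynomials gives
$$\operatorname{Var}q\le\sum_iE\operatorname{Var}_{X_i}q\le d\operatorname{Var}q.$$
With the one-variable equivalence, this proves (2.1).

The $i$th martingale difference of $q$ is $\sum_{l=1}^d\pi_{i,l}(X_i)q_{i,l}(X_1,\dots,X_{i-1})$, where the $\pi_{i,l}$ are orthonormal and $\deg q_{i,l}<d$. Burkholder's inequality and induction on $d$ give the first part of (2.2). The second follows by expanding in the orthonormal polynomials of $X_J$.

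For (2.3), iterating (2.1) gives $|D^jq|\le C\|q\|_2$. Conversely, choose $p\in\mathcal P_{j-1}$ with $ED^l(q-p)=0$ for all $l<j$. Then $\|q\|_2\le\|q-p\|_2\le C|D^jq|$. ∎

We use a form of the standard splitting method; compare [1, 10].

**Lemma 2.2.** *Let $B$ have independent coordinates with $|B_i|\le u$. One can realize $X=W+\chi B$, where the pairs $(W_i,\chi_i)$ are independent of each other and of $B$, and $P(\chi_i=0)\le Cu$.*

*Proof.* Let $\rho$ be the right-continuous density of $X_i$, and put $\rho_-(x)=\inf_{|y-x|\le u}\rho(y)$. Then $\int(\rho-\rho_-)\le2u\|\rho'\|_{TV}$ and $\rho_-*\operatorname{law}(B_i)\le\rho$. Give $W_i$ the subdensity $\rho_-$ on $\{\chi_i=1\}$, and the subdensity $\rho-\rho_-*\operatorname{law}(B_i)$ on $\{\chi_i=0\}$. ∎

**Lemma 2.3.** *If $f\in\mathcal P_d$ has variance one, then $\|\mu^t-\mu\|_{TV}+\mathcal L(t)\le Ct^{1/(3d)}$ for $t>0$.*

*Proof.* Assume $t<1$. Put $\tau=t^{1/(3d)}$ and $a_l=|ED^lf|$. By (2.1), $\sum_{l\ge1}a_l^2\asymp1$. Choose $l\ge1$ maximizing $a_l\tau^{-l}$. Then $a_l\ge c\tau^d$ and $\operatorname{Var}(D^lf)\le C\tau^2a_l^2$.

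Write $X=W+\tau\chi U$ with $U$ uniform on $[-1,1]^n$. We have
$$E|(D^lf(X))_\chi-ED^lf|^2\le C\tau a_l^2.$$
So $E_U|(D^lf(X))_\chi|^2\ge a_l^2/4$ outside a set of $(W,\chi)$ of probability $C\tau$. Off that set, (2.1) gives $\operatorname{Var}_Uf\ge c\tau^{4d}$. Applying (1.1) conditionally,
$$\|\mu^t-\mu\|_{TV}\le C\tau+C\tau^{-2}t^{1/d}\le C\tau.$$
Testing on half-lines gives the bound for $\mathcal L$. ∎

## 3. An inverse theorem for characteristic functions

For $j\ge2$, the *rank* of $T\in(\mathbb R^n)^{\otimes j}$ means its partition rank. This is the least number of terms $u\otimes v$ with sum $T$, where each term splits the $j$ slots into two nonempty sets. For $j=1$, rank means the number of nonzero coordinates. Let $\delta_R(T)$ be the distance from $T$ to the tensors of rank at most $R$.

Let $Y$ have i.i.d. coordinates with a fixed even Schwartz density. In this section $\lambda$ is sufficiently large in terms of the parameters. An event is *negligible* if its probability is $O_L(\lambda^{-L})$ for every $L$.

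**Lemma 3.1.** *For $p\in\mathcal P_D$ and every $L\in\mathbb N$,*
$$|Ee^{i\langle a,Y\rangle}p(Y)|\le C_{D,L}|a|^{-L}\|p(Y)\|_{L^2}.$$

*Proof.* Assume $|a|\ge1$. If some $|a_l|\ge|a|^{1/2}$, integrate by parts $2L$ times in that coordinate.

Otherwise $\pi_l:=1-|Ee^{ia_lY_l}|^2\ge c\min(1,a_l^2)\ge ca_l^2/|a|$. The Hoeffding component of $e^{i\langle a,Y\rangle}$ indexed by a set $A$ has squared norm $\prod_{A}\pi_l\prod_{A^c}(1-\pi_l)$. The sum of these quantities over $|A|\le D$ is at most
$$2^D\prod_l(1-\pi_l/2)\le2^De^{-c|a|/2}.$$
All other components are orthogonal to $p$. ∎

**Lemma 3.2.** *Let $Z=W+\lambda^{-3/5}\chi Y$, with $(W,\chi)$ independent of $Y$. Suppose that $q\in\mathcal P_d$ satisfies $\|D^2q(Z)\|_{L^p}\le C_p\lambda^{1/16}$ for all $p$, and $|Ee^{i\lambda q(Z)}|\ge\lambda^{-K}$. Then*
$$P\big(|\chi\nabla q(Z)|\le2\lambda^{-3/10}\big)\ge\lambda^{-K}/4.$$

*Proof.* Condition on $(W,\chi)$ and regard $g=\lambda q(Z)$ as a polynomial in $Y$. Put $a=E_Y\nabla g$ and $b^2=E_Y|D^2g|^2$. Since $\|b\|_{L^p}\le C_p\lambda^{-1/5+1/16}$, the event $b>\lambda^{-1/10}$ is negligible.

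Write $g=E_Yg+\langle a,Y\rangle+g_0$. Two applications of (2.1) give $E_Yg_0^2\le Cb^2$. Expand $e^{ig_0}$ to order $L$, and use Lemma 3.1 and (2.2). For $b\le1$ this gives
$$|E_Ye^{ig}|\le C_L(|a|^{-L}+b^L).$$
Take $L$ large. Then, with probability at least $\lambda^{-K}/2$, both $|a|\le\lambda^{1/10}$ and $b\le\lambda^{-1/10}$. On this event, Chebyshev's inequality gives $|\nabla g|\le2\lambda^{1/10}$ with conditional probability at least $1/2$. Finally, $\nabla g=\lambda^{2/5}\chi\nabla q(Z)$. ∎

Let $G,G_1,G_2,\dots$ be independent standard Gaussian vectors.

**Kane's proposition** ([14], Proposition 11 of the arXiv version). *Let $p$ have degree $j$ and $\|p(G)\|_{L^2}\le1$. Let $\varepsilon,c,N>0$, and suppose that $P(|\nabla p(G)|<\varepsilon)>\varepsilon^N$. Then there are $O_{j,c,N}(1)$ pairs of polynomials $a_i,b_i$ of degrees less than $j$, with $\deg a_i+\deg b_i=j$, such that the degree-$j$ Hermite component of $p-\sum a_ib_i$ has norm $O_{j,c,N}(\varepsilon^{1-c})$.*

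**Lemma 3.3.** *For each $j,K$ there is $R$ such that the following holds for all sufficiently small $u$. If $|T|\le1$ and $P(|T(G_1,\dots,G_{j-1},\cdot)|\le u)\ge u^K$, then $\delta_R(T)\le u^{1/4}$.*

*Proof.* The case $j=1$ is immediate. For $j\ge2$, consider $p=T(G_1,\dots,G_j)$ as a polynomial on $\mathbb R^{nj}$. Integrating out $G_j$ gives $Ee^{ip/u}\ge e^{-1/2}u^K$.

Apply Lemma 3.2 with $\lambda=1/u$, $\chi=1$ and Gaussian $W,Y$. It gives $P(|\nabla p|<3u^{3/10})\ge u^{K+2}$. Now apply Kane's proposition with $c=1/10$.

The monomials $x_{1,i_1}\cdots x_{j,i_j}$ are orthonormal Hermite polynomials. Their coefficients in each product $a_ib_i$ form a tensor of rank at most $2^j$. Hence $\delta_R(T)\le Cu^{27/100}\le u^{1/4}$. ∎

Put $\gamma=1/(4d)$ and $c_d=2^{-d-4}\gamma$.

**Proposition 3.4.** *For every $K$ there is $R$ with the following property. Let $q=q_1+\dots+q_d$, with $q_j\in\mathcal H_j$ and $\|q\|_2=1$. Suppose that $\lambda$ is large, $|J|\le K$, $x\in\mathbb R^J$, $|x|\le\lambda^{c_d}$, and*
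$$|Ee^{i\lambda q(X^x)}|\ge\lambda^{-K}.$$
*Then $\delta_R(D^jq_j)\le\lambda^{-c_d}\|q_j\|_2$ for some $j$ with $q_j\ne0$.*

*Proof.* Call an event *substantial* if its probability is at least $\lambda^{-K'}$, with $K'$ depending only on the parameters. Choose $j$ maximizing $\|q_j\|_2\lambda^{\gamma j}$. Then
$$\|q_j\|_2\ge d^{-1/2}\lambda^{-(d-1)\gamma},\qquad \|q_l\|_2\le\lambda^{-\gamma}\|q_j\|_2\quad(l>j).$$
Put $T=D^jq_j/|D^jq_j|$ and $\tau=\lambda^{-\gamma/(4d)}$.

Take the density of the coordinates of $Y$ to be supported in $[-1,1]$. By Lemma 2.2 we can write
$$X^x=W+\chi\big(\lambda^{-3/5}Y_0+\tau Y_1+\dots+\tau Y_{j-1}\big),$$
where the $Y_l$ are independent copies of $Y$. The indices in $J$ are always deleted. The others are deleted independently, each with probability at most $C\tau$.

*Step 1: differencing.* By (2.1) and (2.2), Lemma 3.2 applies. The same estimates show that, for $l>j$, the event $|\nabla q_l(X^x)|>\lambda^{-\gamma/2}\|q_j\|_2$ is negligible. Thus the event
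$$|\chi\nabla(q_1+\dots+q_j)(X^x)|\le C\lambda^{-\gamma/2}\|q_j\|_2$$
is substantial.

Take independent copies $Y_1',\dots,Y_{j-1}'$. By $j-1$ applications of Cauchy–Schwarz, the event that this inequality holds for all $2^{j-1}$ choices between $Y_l$ and $Y_l'$ is substantial. Form the alternating sum and put $U_l=Y_l-Y_l'$. On a substantial event we obtain
$$|T_\chi(U_1,\dots,U_{j-1},\cdot)|\le C\tau^{1-j}\lambda^{-\gamma/2}\le\lambda^{-\gamma/4}.$$

*Step 2: passing to Gaussians.* For any $n\times n$ matrix $A$, the variables $|AG|$ and $|A^TG|$ have the same law. Hence Lemma 3.1 gives
$$P(|AU_l|\le u)\le e^{1/2}Ee^{i\langle A^TG,U_l\rangle/u}\le2P(|AG|\le\sqrt u)+C_Lu^L.$$
Replace the $U_l$ one at a time. It follows that the event $|T_\chi(G_1,\dots,G_{j-1},\cdot)|\le\lambda^{-8c_d}$ is substantial. By Lemma 3.3, for a bounded $R_0$, the event
$$\delta_{R_0}(T_\chi)\le\beta:=\lambda^{-2c_d}\tag{3.1}$$
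is substantial.

*Step 3: restoring the deleted indices.* Let $w_i$ be the sum of squares of the entries of $T$ involving the index $i$, so that $\sum w_i\le j$. Let $\Sigma$ be the sum of $w_{i_1}\cdots w_{i_L}$ over ordered tuples of distinct deleted indices outside $J$. Then $E\Sigma\le(C\tau)^L$. Since $\beta^2\ge\sqrt\tau$,
$$P(\Sigma\ge\beta^{2L})\le(C\sqrt\tau)^L.$$
For large $L$ we can therefore fix $\chi$ satisfying both (3.1) and $\Sigma<\beta^{2L}$.

After removal of fewer than $L$ suitable indices, the deleted indices outside $J$ have total weight at most $\beta^2$. Otherwise, summing successively over $i_L,\dots,i_1$ would give $\Sigma>\beta^{2L}$. Thus $\delta_{j(L+K)}(T-T_\chi)\le\beta$. This gives $\delta_R(T)\le2\beta$ with $R=R_0+d(L+K)$, and (2.3) completes the proof. ∎

## 4. Boundedly many models for all scales

A low-rank decomposition may involve very large terms that cancel. The next lemma removes such cancellation.

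**Lemma 4.1.** *Let $j\ge2$. Every $j$-tensor $T$ of rank at most $R$ is a sum of at most $C_{j,R}$ terms $u\otimes v$ with $|u|=1$ and $|v|\le C_{j,R}|T|$.*

*Proof.* Label each term of a decomposition by the set $A\subset\{1,\dots,j-1\}$ of slots of the factor that does not contain slot $j$. Order the labels so that their cardinalities are nondecreasing. Let $A$ be the first label that occurs. Let $u_1,\dots,u_m$, with $m\le R$, be an orthonormal basis for the span of the corresponding factors.

Take independent copies $z_1,\dots,z_N$ of $\bigotimes_{a\in A}G_a$, and put $x_\nu=(\langle u_i,z_\nu\rangle)_{i\le m}$. These vectors have identity second-moment matrix and bounded fourth moments. The contraction over the slots in $A$ satisfies $E|\langle z_\nu,T\rangle|^2=|T|^2$. So, for some $N=N(j,R)$, there is a realization with
$$\Gamma:=\frac1N\sum_\nu x_\nu x_\nu^T\ge\frac12\mathrm{Id},\qquad \frac1N\sum_\nu|\langle z_\nu,T\rangle|^2\le4|T|^2.$$
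Define
$$\phi_i=\frac1N\sum_\nu(\Gamma^{-1}x_\nu)_iz_\nu,\qquad \Pi T'=\sum_iu_i\otimes\langle\phi_i,T'\rangle.$$
Then $\langle\phi_i,u_l\rangle=\delta_{il}$, so $\Pi$ fixes every term labelled $A$. By Cauchy–Schwarz, $|\langle\phi_i,T\rangle|\le3|T|$. Thus $\Pi T$ has the required form.

Now let $u\otimes v$ have a label $B\ne A$. Since $z_\nu$ is a product of vectors,
$$u_i\otimes\langle z_\nu,u\otimes v\rangle=(u_i\otimes u')\otimes v',$$
where $u'$ occupies the slots $B\setminus A$. This is a single term with label $A\cup B$. That label comes after $A$, because $B\not\subset A$.

Consequently $T-\Pi T$ is a sum of boundedly many terms with labels after $A$, and its norm is at most $(1+3R)|T|$. Repeat the argument, at most $2^{j-1}$ times. ∎

A *model* is a triple $(J,Q,h)$. Here $J\subset\{1,\dots,n\}$, $Q=(Q_1,\dots,Q_d)$ with $Q_j$ an orthonormal list in $\mathcal H_j$, and $h:\mathbb R^m\to\mathbb R^k$ is a polynomial of degree at most $d$. Its *size* is $m=|J|+\sum_j\#Q_j$.

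**Proposition 4.2.** *Fix $\sigma>0$ and a function $R:\mathbb N_0\to\mathbb N$. Every $F\in\mathcal P_d^k$ with $\|F\|_2\le1$ has a family of at most $C$ models, each of size at most $C$, with the following property. For every $\varepsilon\in(0,1)$, one model in the family satisfies*
$$\|F-h(X_J,Q)\|_2\le C\varepsilon,\qquad \delta_{R(m)}(D^jq)\ge\varepsilon^\sigma/C$$
*for all $j$ and all unit vectors $q\in\operatorname{span}Q_j$.*

*Proof.* We work with *states* $(J,Q,h)$. In a state, the members of $Q_j\subset\mathcal H_j$ have norm at most one but need not be orthonormal. The polynomial $h$ has weighted degree at most $d$, where coordinates have weight one and members of $Q_j$ have weight $j$. Let $m_j=\#Q_j$, and let $v_j\le1$ be the volume of the parallelepiped spanned by $Q_j$.

Initially $J=\emptyset$, the list $Q_j$ consists of the $\mathcal H_j$-components of the coordinates of $F$, and $h$ is affine. For each state and each nonempty $Q_j$, we fix the following moves of *level $j$*. All choices in them are made **independently of $\varepsilon$**.

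*Drop.* Apply an orthogonal matrix to the list $Q_j$ so that its members become mutually orthogonal, and change $h$ accordingly. Delete the shortest member and substitute zero for it in $h$.

*Split* (defined when $v_j>0$). Choose a unit $q\in\operatorname{span}Q_j$ minimizing $\delta=\delta_{R(m)}(D^jq)$. We write
$$q=q^\flat+q',\qquad q'\in\mathcal H_j,\qquad \|q'\|_2\le C_m\delta,\tag{4.1}$$
as follows.

- If $j=1$, take $q^\flat$ to be the centered linear form given by a best $R(m)$-sparse approximation of $Dq$. Add its coordinates to $J$.
- If $j\ge2$, apply Lemma 4.1 to a minimizing sequence of tensors and pass to a limit. This gives boundedly many bounded factors with $|D^jq-\sum u_i\otimes v_i|=\delta$. Let $a_i,b_i$ be the elements of the spaces $\mathcal H_l$, $l<j$, with leading forms $u_i(x,\dots,x)$ and $v_i(x,\dots,x)/j!$. Let $q'$ be the $\mathcal H_j$-component of $q-\sum a_ib_i$. By Lemma 2.1, (4.1) holds and $q^\flat=\sum a_ib_i+b_0$, where $b_0\in\mathcal P_{j-1}$ and all norms are at most $C_m$. Append the $a_i$, the $b_i$ and the nonconstant components of $b_0$ to the lists of lower level.

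Now replace each $p\in Q_j$ by $p-\langle p,q\rangle q^\flat$, and change $h$ so that $h(X_J,Q)$ is unchanged. This replacement fixes the vectors orthogonal to $q$ and sends $q$ to $q'$. It therefore multiplies $v_j$ by at most $\|q'\|_2$.

After either move, divide the lists by a bounded constant $\ge1$ to restore norms at most one, and compensate in $h$. After $i$ moves, the size of the state and the coefficients of $h$ are bounded by a number $B_i$ independent of $F$, $n$ and $\varepsilon$.

Given $\varepsilon$, use the following rule.

1. If $m_j\ge1$ and $v_j\le\varepsilon^{m_j}$ for some $j$, make that drop.
2. Otherwise, if some split has $\|q'\|_2\le\varepsilon^\sigma$, make that split.
3. Otherwise, stop.

We claim that a stretch of consecutive moves of level at most $j$, starting at step $i$, has length bounded in terms of $i$ and $j$. During such a stretch $m_j$ does not increase, so there are at most $B_i$ drops of level $j$. Before, between and after these drops, each run contains at most $B_i/\sigma+1$ splits of level $j$, since each split multiplies $v_j$ by at most $\varepsilon^\sigma$.

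The moves of level $j$ thus cut the stretch into boundedly many stretches of lower level. By induction on $j$, the first of these has bounded length. The second therefore starts at a bounded step and has bounded length, and so on. This proves the claim.

Hence the process stops within $i_*$ steps, with $i_*$ independent of $\varepsilon$. Each state has at most $2d$ moves, so at most $(2d+1)^{i_*}$ terminal states occur as $\varepsilon$ varies.

Each drop removes a member of norm at most $\varepsilon$. By Hölder's inequality and (2.2), it changes $h(X_J,Q)$ by at most $C\varepsilon$ in $L^2$. The stopping rule and (4.1) give the lower bound on $\delta_{R(m)}$. Finally, orthonormalize each list and change $h$ accordingly. ∎

The last step may make the coefficients of $h$ large. This is harmless, since Section 5 is uniform in the coefficients.

**Proposition 4.3.** *Fix $N\ge1$ and $\theta\in(0,1/2)$. Every $F\in\mathcal P_d^k$ with $\|F\|_2\le1$ has a family of at most $C$ models, each of size at most $C$, with the following property. Put $r=\max(m,\lceil2N/\theta\rceil)$. For every $t\in(0,1)$, one model in the family satisfies:*

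*(i) $\|F-h(X_J,Q)\|_2\le Ct^{N+1}$.*

*(ii) The vector $Q(X^x)$ has a density $w(x,\cdot)$, where $w\in C^r(\mathbb R^m)$ and*
$$(1+|y|)^{4r}|\partial^\alpha w(x,y)|\le Ct^{-\theta r/2}(1+|x|)^C,\qquad|\alpha|\le r.$$

If $Q$ is empty, we take $w=1$.

*Proof.* Let $R(m)$ be given by Proposition 3.4 with $K=30r$. Apply Proposition 4.2 with $\varepsilon=t^{N+1}$ and $\sigma=c_d\theta/(24(N+1))$. This gives (i). Put
$$\Phi(x,\xi)=Ee^{i\langle\xi,Q(X^x)\rangle},\qquad\Lambda=C_0(\varepsilon^{-\sigma}+|x|)^{1/c_d},$$
with $C_0$ large.

Apply Proposition 3.4 to $\langle\xi,Q\rangle/|\xi|$ with $\lambda=|\xi|$. It shows that, if $|\xi|\ge\Lambda$, then $|\Phi|\le C|\xi|^{-30r}$ throughout the unit ball about $(x,\xi)$. Differentiating under the expectation and using Lemma 2.1 gives, everywhere,
$$|D^l\Phi(x,\xi)|\le C_l(\Lambda+|\xi|)^{2l}.$$
On a unit ball we have the interpolation inequality $\|\Phi\|_{C^l}^2\le C\|\Phi\|_\infty\|\Phi\|_{C^{2l}}$. So $|D^l\Phi|\le C|\xi|^{2l-15r}$ for $|\xi|\ge\Lambda$.

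Since $m\le r$, Fourier inversion bounds the left side of (ii) by
$$C\int(1+|\xi|)^r\max_{l\le5r}|D^l\Phi(x,\xi)|\,d\xi\le C\Lambda^{12r}.$$
The choice of $\sigma$ gives (ii). ∎

## 5. Images in bounded dimension

Call a set or map *tame* if it is semialgebraic and its complexity is bounded in terms of the parameters and the complexity of the data. Real coefficients are unrestricted.

We use quantifier elimination, cell decomposition and definable choice [16], all of which preserve tameness. A tame set with empty interior lies in a hypersurface of bounded degree. A tame function on an open set is analytic outside such a hypersurface.

Put $I=(0,1)$. The next two lemmas adapt the proof of the Yomdin–Gromov lemma [8, 3]. We include the proofs because we need disjoint charts and derivatives in the parameters.

**Lemma 5.1.** *Let $g(s,v)$ be tame and analytic on $\Omega\times I^l$, with $\Omega\subset\mathbb R^k$ open. Suppose that $|\partial_v^\beta g|\le1$ for $|\beta|\le r$. There is a hypersurface $S\supset\partial\Omega$ of bounded degree such that, with $\Delta=\operatorname{dist}(s,S)$,*
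$$|\partial_s^\alpha\partial_v^\beta g|\le C\Delta^{-|\alpha|},\qquad|\alpha|+|\beta|\le r.$$

*Proof.* First let $u$ be a tame function of $s$ alone. Enlarge $S$ so that, on each component of $\Omega\setminus S$, $u$ is analytic and each $\partial_i^2u$ has constant sign. Convexity or concavity along coordinate segments gives
$$|\partial_iu(s)|\le4\Delta^{-1}\sup_{B(s,\Delta/2)}|u|.\tag{5.1}$$

We now induct on $|\alpha|$. Let $H=\partial_s^\alpha\partial_v^\beta g$ with $|\alpha|+|\beta|<r$. By the induction hypothesis, $|H|+|\nabla_vH|\le C\Delta^{-|\alpha|}$. For any tame $v(s)\in I^l$, apply (5.1) to $v(s)$ and to $H(s,v(s))$. After enlarging $S$, the chain rule gives
$$|(\partial_{s_i}H)(s,v(s))|\le C\Delta^{-|\alpha|-1}.\tag{5.2}$$
Where $\sup_v|\partial_{s_i}H|$ is finite, choose $v(s)$ attaining at least half of it. This gives the required bound.

It remains to show that the supremum cannot be infinite on a ball. If it were, we could make the left side of (5.2) at least any given $A$ on that ball, with complexity independent of $A$. The resulting hypersurfaces would have bounded degree and become dense in the ball as $A\to\infty$. A limit of their normalized defining polynomials would then vanish on the ball, which is impossible. ∎

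**Lemma 5.2.** *Let $E\subset\mathbb R^k\times I^l$ and $g:E\to[-1,1]^m$ be tame, and let $r\ge1$. Up to a null set, $E$ is the disjoint union of the images of boundedly many tame analytic diffeomorphisms $\phi$ with the following properties. Each is defined on a set $\Omega\times I^l$ with $\Omega$ open, preserves the coordinate $s\in\mathbb R^k$, and satisfies $|\partial_v^\beta(g\circ\phi)|\le C$ for $|\beta|\le r$.*

*Proof.* Induct on $l$, for all $k$ and $r$. The case $l=0$ is immediate. Treat the first fibre coordinate $t$ as a parameter, and apply the induction hypothesis with order $r+1$. This gives functions $H(s,t,v)=g\circ\phi$ whose $v$-derivatives up to order $r+1$ are bounded. It remains to reparametrize $t$.

Let $H^*=(\partial_v^\beta H)_{|\beta|\le r}$. By Lemma 5.1, $\sup_v|\partial_tH^*|$ is finite off a null set. Choose a tame $v(s,t)$ attaining at least half of it, and consider the bounded map
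$$\Gamma(s,t)=\big(t,\ v(s,t),\ H^*(s,t,v(s,t))\big).$$
Decompose its domain, up to a null set, into open cells on which $\Gamma$ is analytic and one fixed coordinate has the largest $t$-derivative in absolute value. Use that coordinate as the new $t$. Now $|\partial_t\Gamma|\le C$. By the chain rule and the choice of $v(s,t)$, it follows that $|\partial_tH^*|\le C$ for all $v$.

For each fixed $s$, apply Lemma 5.1 to $\partial_tH$ with parameter $t$. We obtain a set $S_s$ of bounded cardinality, containing the endpoints of the $t$-interval, such that
$$|\partial_t^j\partial_v^\beta H|\le C\operatorname{dist}(t,S_s)^{1-j},\qquad j\ge1,\quad j+|\beta|\le r.$$
By definable choice, $S_s$ may be taken to depend tamely on $s$.

Cut the interval at the points of $S_s$ and at the midpoints between them. Parametrize each piece by $t=a(s)+b(s)\tau^r$, $\tau\in I$, where $a(s)\in S_s$ is an endpoint and $|b(s)|\le C$. After subdividing the base and removing a null set, $a$ and $b$ are analytic.

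For $i\ge1$ and $i+|\beta|\le r$, the derivative $\partial_\tau^i\partial_v^\beta H$ is a sum of terms, indexed by $1\le j\le i$, each bounded by
$$C(|b|\tau^r)^{1-j}|b|^j\tau^{rj-i}=C|b|\tau^{r-i}\le C.\qquad∎$$

For $w\in C^r(\mathbb R^m)$, put
$$\|w\|_{(r)}=\sup_z\,(1+|z|)^{4r}\max_{|\alpha|\le r}|\partial^\alpha w(z)|.$$

**Proposition 5.3.** *Let $m\le r$, let $B\subset\mathbb R^m$ be a product of open intervals, and let $h:\mathbb R^m\to\mathbb R^k$ be a polynomial of degree at most $d$. There is a hypersurface $S$ of degree at most $C=C(d,k,r)$ with the following property. For every $w$ with $\|w\|_{(r)}<\infty$, the measure $h_*(1_Bw\,dz)$ has a $C^r$ density $p$ off $S$, and*
$$|D^rp(s)|\le C\|w\|_{(r)}\operatorname{dist}(s,S)^{-k-r}.$$

*Proof.* Substitute $z_i=(1-u_i)^{-1}-u_i^{-1}$. For $l\ge1$, the $l$th derivative of this function is $O((1+|z_i|)^{2l})$. We may therefore assume that $B\subset I^m$, that $h$ is tame and analytic, and that the new weight $\tilde w$ has $C^r$ norm at most $C\|w\|_{(r)}$.

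If $Dh$ has rank less than $k$ everywhere, take $S\supset h(B)$.

Otherwise, adjoin suitable $m-k$ coordinates to $h$ to get a map that is a local diffeomorphism off a null set. Its fibres there are finite, of bounded size. Sort the points by their lexicographic position in the fibre. This splits $B$, up to a null set, into boundedly many tame open sets on which the map is a diffeomorphism.

Apply Lemma 5.2 to the inverse maps with order $r+1$, and then apply Lemma 5.1. We obtain boundedly many diffeomorphisms $\psi$ from sets $\Omega\times I^{m-k}$ into $B$. Their images are disjoint and cover almost all of $B$, and
$$h(\psi(s,v))=s,\qquad|\partial_s^\alpha\partial_v^\beta\psi|\le C\Delta^{-|\alpha|}\quad(|\alpha|+|\beta|\le r+1).$$
Here $S$ contains every $\partial\Omega$ and does not depend on $w$. The change of variables formula gives
$$p(s)=\sum_\psi1_\Omega(s)\int_{I^{m-k}}\tilde w(\psi(s,v))\,|\det D\psi(s,v)|\,dv.$$
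The determinant does not vanish, and exactly $k$ of its columns are $s$-derivatives. Differentiating under the integral proves the estimate. ∎

## 6. Proof of Theorem 1

Constant maps are trivial. The statement is invariant under translations and dilations, so assume $EF=0$ and $\|F\|_2=1$. Let $\mu$ be the law of $F$. Fix an integer $r_0$, large in terms of the required smoothness and $\eta$.

Apply Proposition 4.3 with
$$N=k+r_0+1,\qquad\theta=\frac1{3d(k+r_0)}.$$
In this section $r$ denotes the order attached to a model there. Write the density of $X_i$ as $g_i1_{I_i}$. For each model, apply Proposition 5.3 with $B=\prod_{i\in J}I_i\times\mathbb R^{m-|J|}$. Let $S$ be the union of the resulting hypersurfaces and a hyperplane through the origin. Since there are boundedly many models, $S$ has bounded degree.

Choose $\varphi\in C_c^\infty(B(0,1))$ with integral one whose moments of positive order vanish up to the bound for $r$. Put $\varphi_t=t^{-k}\varphi(\cdot/t)$ and $\psi=\varphi_{1/2}-\varphi$, and define $\psi_t$ in the same way. We claim that
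$$|\partial^\alpha(\mu*\psi_t)(s)|\le Ct\quad\text{if }|\alpha|\le r_0,\ \ 0<t<1,\ \ \Delta(s)\ge2t^{1-\theta}.\tag{6.1}$$

Take the model for the scale $t$. The density of $(X_J,Q)$ is $1_B\tilde w$, where $\tilde w=w(x,y)\prod_{i\in J}g_i(x_i)$. Since the $g_i$ are uniformly Schwartz, $\|\tilde w\|_{(r)}\le Ct^{-\theta r/2}$. Proposition 5.3, Taylor's formula and the vanishing moments give
$$\Big|E(\partial^\alpha\psi)\Big(\frac{s-h(X_J,Q)}t\Big)\Big|\le Ct^{-\theta r/2}(t/\Delta)^{k+r}\le Ct^{\theta r/2}\le Ct^N.$$
By Proposition 4.3(i), replacing $h(X_J,Q)$ by $F$ costs at most $Ct^N$. Multiplying by $t^{-k-|\alpha|}$ proves (6.1).

Fix $s\notin S$. Put $\Delta_0=\min(1,\Delta(s))$ and $\ell=(\Delta_0/4)^{1/(1-\theta)}$. In the sense of distributions,
$$\mu=\mu*\varphi_\ell+\sum_{i\ge0}\mu*\psi_{2^{-i}\ell}.$$
By (6.1), the series converges in $C^{r_0}$ on $B(s,\Delta_0/2)$. So $\mu$ has a $C^{r_0}$ density $\rho$ off $S$.

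Some coordinate of $F$ has variance at least $1/k$. By Lemma 2.3, balls of radius $\ell$ therefore have measure at most $C\ell^{1/(3d)}$. By the choice of $\theta$,
$$|D^j\rho(s)|\le C\ell^{1/(3d)-k-j}+C\le C\Delta_0^{-k-j},\qquad j\le r_0.$$

We now use a standard interpolation inequality. If $\|u\|_{C^{r_0}}\le C$ on the unit ball of $\mathbb R^k$, then
$$|D^ju(0)|\le C\|u\|_{L^1}^{(r_0-j)/(r_0+k)}.\tag{6.2}$$
Rescale this to $B(s,\Delta_0/2)$. For the required values of $j$ and large $r_0$, it gives
$$|D^j\rho(s)|\le C\Delta_0^{-k-j}\mu(B(s,\Delta_0/2))^{1-\eta/2}.$$
This proves the theorem when $\Delta\le1$. If $\Delta>1$, then $|s|\ge\Delta$, because $0\in S$. By (2.2), $\mu(B(s,1/2))^{\eta/2}\le C\Delta^{-k-j}$, which proves the remaining case.

*Infinitely many variables.* Let $F_n\to F$ in $L^2$. Apply the theorem to $F_n$ with smoothness $r_0+1$, and retain only the bounds $C\operatorname{dist}(s,S_n)^{-k-j}$. We may enlarge $S_n$ to contain the origin.

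Along a subsequence, the normalized defining polynomials of $S_n$ converge to a nonzero polynomial. Its zero set $S$ satisfies $\liminf\operatorname{dist}(s,S_n)\ge\operatorname{dist}(s,S)$. By the Arzelà–Ascoli theorem, the law of $F$ has a $C^{r_0}$ density off $S$, with the same bounds. Applying (6.2) on $B(s,\Delta/2)$ completes the proof. ∎

## 7. Proofs of Theorems 2 and 3

### Theorem 2(a)

Put $\kappa=d_K(\mu,\mu')$. The result is trivial if $\kappa=0$ or if either law is a point mass. Otherwise, by a common affine change, assume that $\mu$ has mean zero and variance one.

Let $S$ consist of the origin and the two finite sets given by Theorem 1. Let $U$ be the difference of the distribution functions. Then $|U|\le\kappa$ and $|U^{(r+1)}|\le C\Delta^{-r-1}$. The Landau–Kolmogorov inequality on $[s-\Delta/2,s+\Delta/2]$ gives
$$|U'(s)|\le C\kappa^{r/(r+1)}\Delta^{-1}.$$
On $E=\{s:\Delta(s)\ge\kappa^{3d},\ |s|\le1/\kappa\}$, this integrates to at most $C\kappa^{r/(r+1)}\log(2/\kappa)$.

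Lemma 2.3 and Chebyshev's inequality give $\mu(E^c)\le C\kappa$. Since $E^c$ is a union of boundedly many intervals, also $\mu'(E^c)\le C\kappa$. Taking $r$ large proves (a). Lemma 2.3 passes to $L^2$-limits, so the proof covers those as well. ∎

### Theorem 2(b)

Point masses are again trivial. We show that, for every $M\ge2$, any other $\mu$ is within $CM^{-1+\eta}$ in total variation of a piecewise polynomial function of bounded degree with at most $CM^{1+\eta}$ pieces.

This suffices. The difference of two such functions has constant sign on each of at most $CM^{1+\eta}$ intervals covering the line. Summing over these intervals gives
$$\|\mu-\mu'\|_{TV}\le CM^{1+\eta}\kappa+CM^{-1+\eta},$$
and we take $M=2\kappa^{-1/2}$.

The approximation property is affine invariant, so let $\mu$ have mean zero and variance one. Put $t=M^{-3d}$, and let $\varphi$ be a smooth mollifier supported in $[-1,1]$. Use Proposition 4.3 with $N=2$ and $\theta$ small. Let $\nu$ be the law of $h(X_J,Q)$ for the model at scale $t$. By Lemma 2.3 and Proposition 4.3(i),
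$$\|\mu-\nu*\varphi_t\|_{TV}\le C/M.$$

Let $\rho_i$ be the density of $X_i$. Put $A=\lceil M^{\theta'}\rceil$, where $\theta'>0$ is chosen small after the constants of Proposition 4.3 are fixed. Restricting $X_J$ to $[-A,A]^J$ costs at most $C/M$.

Differences of successive dyadic averages give $\rho_i1_{[-A,A]}=\sum_{l\ge0}\rho_{i,l}$. Here $\rho_{i,l}$ is uniformly bounded, is constant on dyadic intervals of length $2^{-l}$, and has $L^1$ norm at most $C2^{-l}$. In the product over $i\in J$, keep only the terms with $\sum l_i\le\log_2M$. The $L^1$ error is at most $CM^{-1}\log^mM$.

Up to this error, $\nu$ is a linear combination, with bounded coefficients, of at most $CMA^m\log^mM$ measures
$$\nu_B=h_*\big(1_B(x)w(x,y)\,dx\,dy\big).$$
Each $B\subset[-A,A]^J$ is a box of volume at most one.

After a smooth cutoff in $x$, we have $\|w\|_{(r)}\le Ct^{-\theta r/2}A^C\le Ct^{-\theta r}$. Proposition 5.3 gives a set $S_B$ of bounded cardinality such that, with $\Delta=\operatorname{dist}(\cdot,S_B)$,
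$$|(\nu_B*\varphi_t)^{(r)}|\le Ct^{-\theta r}(t+\Delta)^{-r-1}.$$
For $\Delta\le2t$, this follows simply because $\nu_B$ has mass at most one.

Partition $[-M,M]$ into $O(t^{-2\theta}\log M)$ intervals of length at most $ct^{2\theta}(t+\Delta)$. Taylor approximation on these intervals has total $L^1$ error at most $Ct^{\theta r}\log M\le Ct^4\log M$.

Sum over the boxes, and use the zero function outside $[-M,M]$, where $\mu$ has mass at most $M^{-2}$. The total error is $O(M^{-1}\log^mM)$, and the number of pieces is $O(M^{1+7d\theta})$. Taking $\theta\le\eta/(7d)$ proves the claim.

For sharpness, compare $1_{[0,1]}$ with $(1+a\sin(2\pi x/a))1_{[0,1]}$, where $1/a\in\mathbb N$. These densities form an admissible family. The total variation distance has order $a$, while $d_K$ has order $a^2$. ∎

### Theorem 3

Discard constant coordinates and standardize the others. Standardized log-concave densities are unimodal and satisfy $\rho_i(x)\le\min(1,Ce^{-c|x|})$, so they form an admissible family. We may assume that $f$ has mean zero and variance one. Then $\mathcal L(t)\ge ct$ for $t\le1$.

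Use Proposition 4.3 with $N=2$ and $\theta\le1/(12d)$, and choose $\varphi,\psi$ as in Section 6. We first show that, for $\Psi\in\{\psi,\psi'\}$ and $0<t<1$,
$$\|\mu*\Psi_t\|_{L^1}\le Ct^{-2\theta}\mathcal L(t).\tag{7.1}$$

Let $\nu$ be the law of $h(X_J,Q)$ for the model at scale $t$. By Proposition 4.3(i), $\|(\mu-\nu)*\Psi_t\|_{L^1}\le Ct^2$. Also, intervals of length $2t$ have $\nu$-measure at most $C\mathcal L(t)$.

For $u\in(0,1)^J$, let $B_u=\prod_{i\in J}\{\rho_i>u_i\}$. This is a box, by unimodality. With $\nu_B$ defined as above,
$$\nu=\int_{(0,1)^J}\nu_{B_u}\,du,\qquad\nu_{B_u}\le\frac{\nu}{\prod_iu_i}.$$
The parameters with some $u_i<t^2$ contribute total mass at most $Ct$. For the others, $B_u\subset\{|x|\le C\log(2/t)\}$. After a cutoff in $x$ we therefore have $\|w\|_{(r)}\le Ct^{-\theta r/2}\log^C(2/t)$.

Let $\Delta$ be the distance to the finite set given by Proposition 5.3 for $B_u$. Taylor's formula gives
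$$\int_{\Delta\ge2t^{1-\theta}}|\nu_{B_u}*\Psi_t|\le C\|w\|_{(r)}t^{\theta r}\le Ct.$$
The integral over the remaining set is at most
$$C\nu_{B_u}(\Delta\le3t^{1-\theta})\le\frac{Ct^{-\theta}\mathcal L(t)}{\prod_iu_i}.$$
Integrating over $u\in[t^2,1)^J$ costs only a power of $\log(2/t)$. This proves (7.1).

Let $0<a\le1$. The dyadic decomposition of $\mu$ and (7.1) give
$$\|\mu^a-\mu\|_{TV}\le Ca+C\sum_{t=2^{-i},\,i\ge1}\min(1,a/t)\,t^{-2\theta}\mathcal L(t).$$
For $t\ge a^{6d}$, use $\min(1,a/t)\mathcal L(t)\le2\mathcal L(a)$. For $t<a^{6d}$, use Lemma 2.3; these terms sum to $O(a)$. Hence
$$\|\mu^a-\mu\|_{TV}\le Ca^{-12d\theta}\mathcal L(a)\le C\mathcal L(a)^{1-36d^2\theta},$$
where the last step uses Lemma 2.3 again. Choose $\theta$ small. For $a>1$ the bound is trivial, since $\mathcal L(a)\ge c$.

The Fourier estimate follows from $2|Ee^{i\lambda f}|\le\|\mu^{\pi/\lambda}-\mu\|_{TV}$. ∎

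## 8. Proof of Theorem 4

Both examples have the form $U^2+\delta V$. We use the bound
$$\iint_{|u^2+\delta v-a|\le t}\frac{du\,dv}{1+v^2}\le C\min\big(\sqrt t,\ t/\sqrt\delta\big)\le C\delta^{1/2-\alpha}t^\alpha.\tag{8.1}$$
The term $\sqrt t$ comes from integrating first in $u$. The term $t/\sqrt\delta$ holds because the image measure has density
$$\int_{\delta v<s}(s-\delta v)^{-1/2}(1+v^2)^{-1}dv\le C\delta^{-1/2}.$$

**(a)** Let $G_1,\dots,G_n,G',G''$ be independent standard Gaussian variables. Put
$$q=\sum_{i=1}^n(G_i^2-1)^2,\qquad U=q+\beta G',\qquad V=\sum_{i=1}^n2^{-i}G_i+2^{-n}G'',\qquad\omega=2^n\pi.$$
With $\phi$ the standard normal density, the joint density of $(U,V)$ is
$$p(u,v)=E\Big[\beta^{-1}\phi\Big(\frac{u-q}\beta\Big)\,2^n\phi\Big(2^n\Big(v-\sum_i2^{-i}G_i\Big)\Big)\Big].$$
Let $p_0=\int p(0,v)\,dv>0$.

As $\beta\to0$, the law of $(G_i)$ reweighted by $\phi(q/\beta)$ converges, with its moments, to the uniform law on $\{\pm1\}^n$. Hence $p(0,v)/p_0$ converges, uniformly after multiplication by $1+v^2$, to
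$$\sum_{j\text{ odd},\ |j|<2^n}\phi(2^nv-j).$$
This function is at most $C/(1+v^2)$, and its Fourier transform at $\omega$ equals $-e^{-\pi^2/2}$.

Fix $\beta$ small. The function $(1+v^2)p(u,v)$ is Lipschitz in $u$, uniformly in $v$. So there is $u_0>0$ such that, with absolute constants,
$$p(u,v)\le\frac{Cp_0}{1+v^2}\quad(|u|\le u_0),\qquad\Big|\int p(0,v)e^{i\omega v}dv\Big|\ge cp_0.$$

Let $f=U^2+\delta V$, which has degree $8$. Conditioning on everything except $G'$ gives
$$P(|f-a|\le t,\ |U|>u_0)\le\min\{1,2t/(\beta u_0)\}.$$
Together with (8.1), this shows that for all sufficiently small $\delta$,
$$\mathcal L(t)\le At^\alpha\quad\text{for all }t,\qquad A=Cp_0\delta^{1/2-\alpha}.$$

Next,
$$E_{G'}e^{i\lambda U^2}=(1-2i\lambda\beta^2)^{-1/2}\exp\Big(\frac{i\lambda q^2}{1-2i\lambda\beta^2}\Big).$$
Take $\lambda=\omega/\delta$ and let $\delta\to0$. Dominated convergence gives
$$\sqrt\lambda\,|Ee^{i\lambda f}|\longrightarrow\sqrt\pi\,\Big|\int p(0,v)e^{i\omega v}dv\Big|\ge cp_0.$$
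For small $\delta$, therefore, $A^{-1}\lambda^\alpha|Ee^{i\lambda f}|\ge c\,\omega^{\alpha-1/2}$. Replace $f$ by $A^{1/\alpha}f$ and let $n\to\infty$.

**(b)** For $\omega\in2\pi\mathbb N$, let $X$ be uniform on
$$K=\{(x,y):|x|\le1,\ \ x^2+\omega^{-2}\cos\omega x\le y\le2\}.$$
The lower boundary has second derivative at least one, so $K$ is convex. Its area is $10/3$. Put
$$f=(y-x^2)^2+\delta x,\qquad\delta=\omega^{-3},\qquad\lambda=\omega^4.$$
Substitute $u=y-x^2$. By (8.1), $\mathcal L(t)\le At^\alpha$ with $A=C\delta^{1/2-\alpha}$.

Let $\Theta(v)=\int_0^ve^{iu^2}du$, so that $\Theta(v)=\Theta(\infty)+O(1/v)$ for $v\ge1$. Integrating in $u$ gives
$$\int_Ke^{i\lambda f}=\omega^{-2}\int_{-1}^1e^{i\omega x}\big(\Theta(\infty)-\Theta(\cos\omega x)\big)\,dx+O(\omega^{-4}).$$
The constant term integrates to zero. By evenness,
$$\operatorname{Re}\int_{-1}^1e^{i\omega x}\Theta(\cos\omega x)\,dx=\int_{-1}^1\cos\omega x\,\operatorname{Re}\Theta(\cos\omega x)\,dx\ge\cos1.$$
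Since $A\lambda^{-\alpha}=C\omega^{-3/2-\alpha}$, for large $\omega$ we obtain
$$|Ee^{i\lambda f}|\ge c\,\omega^{-2}\ge c\,(A\lambda^{-\alpha})^{4/(3+2\alpha)}.$$
Replace $f$ by $A^{1/\alpha}f$ and $\lambda$ by $A^{-1/\alpha}\lambda$, and let $\omega\to\infty$. ∎
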